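\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Lk}{\operatorname{Lk}}

\title{Right-handed vector fields and the topology of homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that not every homology $3$-sphere carries a right-handed or a left-handed vector field in the sense of Ghys. A rational homology sphere that carries one is irreducible. If it is hyperbolic, it also carries a pseudo-Anosov flow whose closed orbits are pairwise linked with a constant sign. We deduce that the Weeks manifold and infinitely many hyperbolic integral homology spheres carry neither kind of field. No invariant volume is assumed.

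\smallskip\noindent
\textit{Keywords}: right-handed vector field, linking number, fibred knot, pseudo-Anosov flow, contact form.

\noindent
\textit{AMS codes}: 37C27, 57K30, 57K33, 37E30.
\end{abstract}

\section{Introduction}

Ghys~\cite{Gh} calls a non-singular vector field on a rational homology $3$-sphere \emph{right-handed} if any two of its invariant measures link positively, and \emph{left-handed} if they link negatively. Every finite collection of closed orbits of such a field is a fibred link, whose fibres are sections of the flow. The basic examples are Seifert fibrations and their perturbations. Dehornoy~\cite{De1,De2} added the geodesic flows of hyperbolic spheres with three cone points, and Florio and Hryniewicz~\cite{FH} those of sufficiently pinched spheres. Prasad~\cite{Pr} proved that a volume-preserving right-handed field is a reparametrised Reeb field.

Dehornoy~\cite{De2} asks how abundant these fields are. The most basic form of this question is whether every homology sphere carries one. The negative results of~\cite{De2} concern particular flows, and to our knowledge no manifold was known to be excluded. We answer the question in the negative. A homology sphere with a right-handed field is irreducible, and is Seifert fibred, or is the union of two fibred manifolds along an incompressible torus, or carries a pseudo-Anosov flow whose closed orbits are pairwise positively linked (Theorem~\ref{t:main}). This rules out, for both orientations, the Weeks manifold and infinitely many other hyperbolic rational homology spheres (Corollary~\ref{c:weeks}). A second obstruction, which uses incompressible surfaces (Theorem~\ref{t:surfaces}), rules out infinitely many hyperbolic \emph{integral} homology spheres (Corollary~\ref{c:integral}).

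The starting point is to replace the return map of a section by its Thurston representative, as Birman and Williams~\cite{BW} do for fibred knots, and as is done for Reeb flows in~\cite{Zu,Ba}. The known difficulty is that the resulting flow may have a one-pronged singularity along the binding. Since every closed orbit is a binding, we can change the binding and start again, and each such step destroys a closed orbit. We show that the process stops by finding, at each step, an orbit of bounded period (Proposition~\ref{p:short}). For this we build a symplectic cobordism between the contact forms of two open books and apply embedded contact homology. This use of Floer theory is close in spirit to the work of Hutchings~\cite{Hu2} on disc maps.

\section{Right-handed vector fields}

\subsection{Linking}

Throughout, $M$ is a \emph{homology sphere}, by which we mean a closed connected oriented $3$-manifold with $H_1(M;\mathbb Q)=0$. Vector fields are smooth and nowhere zero. A \emph{knot type} is an isotopy class of unoriented knots in $M$. For an oriented knot $K$ we put $u_K=\lk(\cdot,K)\in H^1(M\setminus K;\mathbb Q)$.

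Let $X$ be a vector field and $L$ a link of closed orbits. We write $N_L$ for the exterior of $L$, obtained by replacing $L$ with its unit normal bundle. The field $X$ extends smoothly to $N_L$ and is tangent to the boundary. For a class $v=[\theta]\in H^1(N_L;\mathbb R)$ and an invariant probability measure $\nu$ on $N_L$, put $v(\nu)=\int\theta(X)\,d\nu$. We call $v$ \emph{positive} if $v(\nu)>0$ for all $\nu$. A positive class contains a closed form that is positive on $X$~\cite{Sc,Fr1}. If the class is rational, this form defines a fibration over the circle transverse to $X$.

Ghys~\cite{Gh} defines a continuous symmetric bilinear form $\Lk$ on the compact convex set of invariant probability measures of $X$. Let $K$ be a closed orbit, with period $|K|$ and invariant probability measure $\mu_K$. If $\nu$ is an invariant probability measure on $N_K$, with image $\bar\nu$ in $M$, then
$$u_K(\nu)=|K|\,\Lk(\mu_K,\bar\nu).$$
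For $\nu$ supported in $\partial N_K$, this is the definition of $\Lk(\mu_K,\mu_K)$, and $\rho_K=|K|\,u_K(\nu)$ is the \emph{rotation number} of $K$.

The field $X$ is right-handed if $\Lk>0$. Reversing the orientation of $M$ exchanges right- and left-handed fields, so we only study the former. By compactness there are constants $0<c<C$ such that
\begin{equation}\label{e:one}
c|K|\le u_K(\nu)\le C|K|
\end{equation}
for all $K$ and $\nu$. In particular, for distinct closed orbits,
\begin{equation}\label{e:two}
c|K||K'|\le\lk(K,K')\le C|K||K'|,\qquad \rho_K\ge c|K|^2 .
\end{equation}
For any link $L$ of closed orbits, the classes $u_K$, $K\subset L$, and their convex combinations are positive on $N_L$. Hence $N_L$ is fibred, and therefore irreducible.

\begin{lemma}\label{l:closing}
If $M$ carries a right-handed field, it carries one with a closed orbit.
\end{lemma}

\begin{proof}
The $C^1$-openness of right-handedness is stated in~\cite{Gh}; we prove the case that we need. Suppose that $X$ is right-handed and has no closed orbit. By the closing lemma~\cite{Pu}, it is a $C^1$-limit of fields $X_n$ that have closed orbits. Denote the flows by $\phi^t$ and $\phi_n^t$.

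Let $\Omega$ be a smooth $2$-form on the blow-up of $M\times M$ along the diagonal, whose integral over the product of two disjoint closed curves is their linking number~\cite{BC}. Put
$$g_n(p,q)=\Omega\big((X_n(p),0),(0,X_n(q))\big),\qquad G_n(p,q)=\int_0^1g_n(p,\phi_n^tq)\,dt,$$
and define $G$ from $X$ in the same way. If $q$ is at a small distance $d$ from $p$, and at distance $\delta$ from the local orbit of $p$, then $g_n(p,q)=O(1+\delta/d^2)$ uniformly in $n$. So the $G_n$ are uniformly bounded. They converge to $G$ locally uniformly off the closed set $\{p\in\phi^{[0,1]}q\}$. This set is null for any product of $X$-invariant measures, since $X$ has no closed orbit.

If ergodic measures $\mu_n,\nu_n$ of $X_n$ converge to $\mu,\nu$, it follows that
$$\iint G_n\,d\mu_n\,d\nu_n\longrightarrow\iint G\,d\mu\,d\nu=\Lk(\mu,\nu)>0 .$$
The left side is $\Lk(\mu_n,\nu_n)$, unless both measures are carried by one closed orbit $K_n$. In that case the two quantities differ by a twist term of size $O(1/|K_n|)$, and $|K_n|\to\infty$. Thus $X_n$ is right-handed for large $n$.
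\end{proof}

From now on $X$ is a right-handed field with a closed orbit.

\begin{lemma}\label{l:finite}
For each $A$, the closed orbits of period at most $A$ have finitely many knot types.
\end{lemma}

\begin{proof}
By compactness, each of them is a closed braid, with a bounded number of strands, in one of finitely many tubes $D^2\times S^1$ around closed orbits. The difference $w$ of two strands satisfies $|w'|\le\mathrm{const}\cdot|w|$, so its argument has bounded total variation. Averaging over the directions of projection, we find a diagram of the braid with a bounded number of crossings.
\end{proof}

\subsection{Monodromies}

Let $N$ be a compact oriented $3$-manifold with boundary, fibred over the circle, other than a solid torus or $T^2\times[0,1]$. We use the following results of Thurston and Fried \cite{Th}, \cite{FLP}. Cohomologous fibrations are isotopic. An incompressible torus can be made transverse to the fibres, so that its sides are fibred. The classes of non-singular closed forms transverse to the boundary fill disjoint open convex cones. If $N$ is hyperbolic, each cone has an associated flow. Every rational class of the cone is that of a fibration transverse to this flow, with pseudo-Anosov return map.

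A \emph{decomposition} of $N$ is a family of disjoint, non-parallel, essential tori that cut $N$ into hyperbolic and Seifert pieces. By the Nielsen--Thurston classification, a fibration and a decomposition give an \emph{adapted flow} transverse to the fibres. It suspends a pseudo-Anosov map on each hyperbolic piece and a periodic map on each Seifert piece, and interpolates between them in collars of the tori. We call a closed orbit of this flow \emph{essential} if it lies in the interior of a hyperbolic piece or is an exceptional fibre of a Seifert piece.

The next lemma is a form of the persistence theorem of Asimov and Franks~\cite{AF}; see also~\cite{Bo}.

\begin{lemma}\label{l:persist}
Let $\Psi$ be a continuous flow on $N$ transverse to the fibration.
\begin{enumerate}
\item[(i)] Every essential orbit $\gamma$ is isotopic in $N$ to an interior closed orbit of $\Psi$. If the interior periodic points of each period of $\Psi$ are isolated, the latter orbit can be chosen with non-zero index. Distinct essential orbits are not homotopic.
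\item[(ii)] If $N$ is hyperbolic, every closed orbit $\gamma\subset\partial N$ of the pseudo-Anosov flow is isotopic in $N$ to a closed orbit of $\Psi$, possibly in $\partial N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the conjugacy class of $\gamma$. In case (i), $g$ is non-peripheral in its piece, is not a proper power there, and represents no other closed orbit of the piece. This is standard for pseudo-Anosov maps~\cite{FLP}. For an exceptional fibre it is read off the orbifold group of the base, which is a free product of cyclic groups. An element of $g$ then fixes a single vertex of the Bass--Serre tree, so the same properties hold in $N$. The index of $\gamma$ is $1$, or $1-p$ where $p\ge2$ is its number of prongs.

In case (ii), $g$ is not a proper power. The closed orbits in the class $g$ are parallel to $\gamma$ in $\partial N$, and their indices are alternately $0$ and $-1$.

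In both cases, join the return map $f_0$ of the adapted flow to the return map $f_1$ of $\Psi$ by an isotopy $f_t$. Let $n$ be the period of $\gamma$. The pairs $(x,t)$ with $f_t^n(x)=x$ whose orbit represents $g$ form a compact open subset of the set of all fixed points. As $g$ is not a proper power, these points have least period $n$. Their orbits are therefore knots, whose isotopy class is locally constant. The fixed points whose orbit is isotopic to $\gamma$ thus have a total index independent of $t$, and it is non-zero for $t=0$. In case (i) they avoid the boundary, since $g$ is not peripheral.
\end{proof}

We call a closed orbit $K$ of $X$ a \emph{hyperbolic knot} if $N_K$ is hyperbolic. We then write $\Phi_K$ for the pseudo-Anosov flow of the class $u_K$. Up to isotopy and time reversal, it depends only on the knot type. The closed orbits of $\Phi_K$ in $\partial N_K$ are parallel. If those that bound stable leaves have total intersection number $p$ with the meridian, we say that $K$ has $p$ \emph{prongs}. When $p\ge2$, collapsing meridians turns $\Phi_K$ into a transitive pseudo-Anosov flow on $M$, with $K$ as a closed orbit~\cite{Fr2}.

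\begin{lemma}\label{l:link}
Let $K$ be a closed orbit that is a hyperbolic knot. Every finite family of interior closed orbits of $\Phi_K$ is isotopic in $N_K$, as an oriented link, to a family of closed orbits of $X$. The closed orbits of $\Phi_K$ in $\partial N_K$ wind positively along $K$. In particular $K$ has at least one prong.
\end{lemma}

\begin{proof}
Realise the orbits one at a time. Apply Lemma~\ref{l:persist} in the exterior of $K$ and of the orbits already realised, with the fibration of class $u_K$.

Let $K'$ be one of these orbits. In $N_{K\cup K'}$ the segment from $u_K$ to $u_{K'}$ consists of positive classes, so it lies in a single cone. The flow of this cone is $\Phi_K$, blown up along $K'$. Hence $u_{K'}(d)>0$ for every closed orbit $d\subset\partial N_K$ of $\Phi_K$. But $u_{K'}(d)=m\lk(K,K')$, where $m$ is the number of times that $d$ winds along $K$.
\end{proof}

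\begin{lemma}\label{l:companion}
Let $K$ be a closed orbit, and let $W\ne N_K$ be a piece of the JSJ decomposition of $N_K$ with connected boundary $T$. Write $M=V\cup_TW$. Either $T$ is incompressible in $M$ and both $V$ and $W$ are fibred, or $V$ is a solid torus whose core is isotopic to a closed orbit.
\end{lemma}

\begin{proof}
The piece $W$ is fibred and $b_1(W)=1$. It is therefore hyperbolic, or Seifert fibred over a disc with at least two exceptional fibres. In both cases it contains an essential orbit. By Lemma~\ref{l:persist}, after an isotopy of $T$, it contains a closed orbit $K'$ of $X$. Then $V\subset N_{K'}$.

If $T$ is incompressible in $V$, it is incompressible in $M$ and in the fibred manifold $N_{K'}$, so $V$ is fibred. Otherwise, compressing $T$ in $V$ gives a sphere. This sphere bounds a ball in $N_{K'}$, so $V$ is a solid torus.

In the second case, take a flow on $N_{K\cup K'}$ adapted to the fibration of class $u_{K'}$ and to a decomposition containing $T$. As $u_{K'}$ vanishes on the meridian of $K$, the fibration extends to $V$, where its fibres are unions of meridian discs. Such a disc meets $N_{K\cup K'}$ in a disc $D$ with at least two holes, because $T$ is not parallel to $\partial N_K$. The first return map $\psi$ of $D$ permutes the holes cyclically, so its Lefschetz number is $1$.

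The circles and annuli that separate the pieces of $D$ contribute $0$ to this number. Hence $\psi$ has positive Lefschetz number on some invariant piece. If $\psi$ is pseudo-Anosov on that piece, the boundary contributes non-positively, so there is an interior fixed point. If $\psi$ is periodic there, it is not the identity, since the piece is not a disc. It then has an isolated fixed point, which lies on an exceptional fibre. Either way, an essential orbit meets $D$ exactly once, and so is isotopic to the core of $V$. We conclude by Lemma~\ref{l:persist}.
\end{proof}

\section{From right-handed fields to pseudo-Anosov flows}

The analytic input of the paper is the following proposition.

\begin{proposition}\label{p:short}
There is a constant $A$ with the following property. If a closed orbit $K$ is a hyperbolic knot with one prong, then either $K$ or an interior closed orbit of $\Phi_K$ is isotopic in $M$ to a closed orbit of $X$ of period at most $A$.
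\end{proposition}

For positive contact forms on $M$, write $\lambda\prec\lambda'$ if there is an exact symplectic cobordism, diffeomorphic to $[0,1]\times M$, with negative end $\lambda$ and positive end $\lambda'$. This relation is transitive. It holds if $\lambda$ is joined to $\lambda'$ by a path of $1$-forms with $\dot\lambda_s\wedge d\lambda_s>0$, because such a path is a Liouville form on $[0,1]\times M$.

\begin{lemma}\label{l:ech}
For every positive contact form $\lambda_*$ there is a constant $c_*$ such that every $\lambda\prec t\lambda_*$ has a closed Reeb orbit of action at most $tc_*$.
\end{lemma}

\begin{proof}
Multiplying $\lambda_*$ by a function greater than $1$, we may assume it non-degenerate. The group $ECH(M,\lambda_*,0)$ is infinite-dimensional~\cite{Ta,KM}. Choose $c_*$ so that the image in it of the action-filtered group $ECH^{c_*}$ has dimension at least $2$.

An exact cobordism between non-degenerate forms induces maps on the filtered groups. These commute with the inclusions, and their direct limit is an isomorphism when the cobordism is diffeomorphic to a product (\cite{HT}, \cite[Theorem 2.3]{Hu1}). If $\lambda\prec t\lambda_*$ is non-degenerate, then $ECH^{tc_*}(M,\lambda,0)$ therefore has dimension at least $2$. So the empty set is not its only generator. In general, apply this to non-degenerate forms $f\lambda$, with $f<1$ tending smoothly to $1$.
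\end{proof}

We use a variant of the construction of Thurston and Winkelnkemper~\cite{TW}. Fix a smooth non-decreasing function $h(r)$, equal to $0$ near $0$ and to $1$ for $r\ge1/2$. Let $K$ be an oriented knot and let $\rho>0$. Take a tube $\{r\le1\}$ around $K$, with positively oriented coordinates $(r,\vartheta,z)$, where $\vartheta,z\in\mathbb R/\mathbb Z$ and $z$ orients $K$. There $u_K$ is represented by $\sigma=d\vartheta+\ell\,dz$ for some $\ell\in\mathbb Q$. A \emph{model form} for $(K,\rho)$ is a $1$-form $\eta$ on $M$ that is closed and non-singular outside the tube, and equal to
$$(1-h)\rho\,dz+h\,\sigma$$
on a neighbourhood of it. Let $Z$ be the linear field on the tube defined by $dr(Z)=0$, $dz(Z)=1$ and $\sigma(Z)=\rho$. Then $\eta(Z)=\rho$, and for every $1$-form $\alpha$,
\begin{equation}\label{e:three}
\alpha\wedge d\eta=h'(r)\,\alpha(Z)\,dr\wedge d\vartheta\wedge dz .
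\end{equation}

Any two model forms for $(K,\rho)$ differ by an orientation-preserving diffeomorphism of $M$. Indeed, they define cohomologous fibrations of the exterior, so some diffeomorphism of the exteriors matches them and preserves meridians. By a linear isotopy along the fibres, it can be made affine in $(\vartheta,z)$, and $r$-preserving, near the boundary. It then preserves $\sigma$ and $dz$, and extends over the tube.

We also need an observation of Sullivan~\cite{Su}. Suppose that every point of $M$ lies on a closed curve along which a $1$-form $\alpha$ is positive. Adding Thom forms of finitely many such curves, and using $H^2(M;\mathbb R)=0$, we get a $1$-form $\beta$ with $\alpha\wedge d\beta>0$. The hypothesis holds in any region where $\alpha$ is closed and non-singular and fibres the boundary or is linear on it. It also holds in a tube where $\alpha$ is invariant under translations of $(\vartheta,z)$ and positive on $Z$.

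\begin{proof}[Proof of Proposition~\ref{p:short}]
Fix a closed orbit $K_0$ and a model form $\eta_0$ for $(K_0,\rho_{K_0})$. Choose $\beta_0$ with $\eta_0\wedge d\beta_0>0$. By~\eqref{e:three}, after scaling $\beta_0$ down, we have for all $t\in[0,1]$
$$(\eta_0+t\beta_0)\wedge d\beta_0>0,\qquad(\eta_0+t\beta_0)\wedge d\eta_0\ge0 .$$
So $\lambda_*=2\eta_0+\beta_0$ is a contact form, and linear interpolation gives
\begin{equation}\label{e:four}
\eta_0+t\beta_0\prec\lambda_*\qquad(0<t\le1).
\end{equation}
Let $c_*$ be the constant of Lemma~\ref{l:ech}. These choices do not depend on $K$.

Now let $K\ne K_0$ be as in the statement, and put
$$B=\frac{2C|K|}{c|K_0|},\qquad R=\min\big(\rho_K,\ \min_\gamma u_K(\gamma)\big),$$
where $\gamma$ ranges over all closed orbits of $\Phi_K$, including those in the boundary. The next two lemmas will give $R\le4Bc_*$.

\begin{lemma}\label{l:bottom}
If $\eta$ is a model form for $(K,\rho_K)$, there is a $1$-form $\beta$ with $\eta\wedge d\beta>0$ such that, for small $\varepsilon>0$, the form $\eta+\varepsilon\beta$ is contact and all its closed Reeb orbits have action at least $R/2$.
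\end{lemma}

\begin{proof}
It is enough to treat one model form. Let $\varphi$ be the pseudo-Anosov monodromy of $K$. Let $n_0$ be the least period of its periodic points, including those in the boundary. Collapse the boundary circles of the fibre to punctures.

We smooth $\varphi$ by a Hamiltonian cut-off, as in~\cite{Zu}. The map $\varphi$ preserves the area of its flat metric. Near each singular point or puncture, it is the composition of a rotation and of the time-one map of a Hamiltonian $H=a\,xy$, where $x,y$ are the flat coordinates. Multiply $H$ by a radial function that vanishes near the centre and equals $1$ beyond radius $\delta$. We obtain a smooth area-preserving map $\varphi_\delta$. It is a rotation near each centre, it permutes the prongs and the sectors there as $\varphi$ does, and it tends uniformly to $\varphi$ as $\delta\to0$.

For small $\delta$, a periodic orbit of $\varphi_\delta$ of period $n<n_0$ must stay near the punctures. If it is not made of punctures, then $\varphi^n$ fixes a prong there, which contradicts the definition of $n_0$. So we remove small invariant discs around the punctures and suspend $\varphi_\delta$. This gives closed forms $\eta$ and $\omega$ on $N_K$, of degrees $1$ and $2$, with $[\eta]=u_K$ and $\eta\wedge\omega>0$. Every closed characteristic of $\omega$ satisfies $\int\eta\ge R$.

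Let $d\subset\partial N_K$ be a closed orbit of $\Phi_K$. As $K$ has one prong, $d$ winds once, positively, along $K$ (Lemma~\ref{l:link}). Near the boundary we therefore have $\eta=\sigma$ and
$$\omega=g(r)\,dr\wedge(\sigma-\tau(r)\,dz),\qquad g>0,\quad\tau=u_K(d).$$
Extend $\eta$ as a model form. Extend $\omega$ by the same formula, with $g=r$ near $0$, with $\tau$ monotone, and with $\tau=\rho_K$ for $r\le1/2$. In the tube, $\eta$ takes the value $\tau(r)\ge R$ on the characteristic vector with $dz=1$. So $\eta\wedge\omega>0$ everywhere, and all closed characteristics still satisfy $\int\eta\ge R$. Moreover $d\eta=f\omega$ with $f\ge0$.

Write $\omega=d\beta$. Then $d(\eta+\varepsilon\beta)=(f+\varepsilon)\omega$, and for small $\varepsilon$ we have $\eta+\varepsilon\beta\ge\eta/2$ along the characteristics.
\end{proof}

\begin{lemma}\label{l:middle}
For some model form $\eta$ of $(K,\rho_K)$, with $\beta$ as in Lemma~\ref{l:bottom}, and for all small $\varepsilon>0$, we have $\eta+\varepsilon\beta\prec2B\lambda_*$.
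\end{lemma}

\begin{proof}
By~\eqref{e:one}, the classes $u_K$ and $Bu_{K_0}-u_K$ are positive on $N=N_{K_0\cup K}$. We first make the flow linear near $\partial N$.

On a boundary torus, $X$ is a positive multiple of a field $\partial_z+w(\vartheta,z)\partial_\vartheta$. Join this field linearly to the constant field with the same rotation number. Adding to $w$ a constant that depends on the parameter, we keep the rotation number as close as we like to its initial value. Make $X$ a product near $\partial N$ by a $C^0$-small change, and attach collars that carry these paths of fields. The two classes are still positive for the resulting field $Y$.

Represent them by closed forms that are positive on $Y$. Near the new boundary, $Y$ is linear and tangent to tori. So we can interpolate, by exact terms, between these forms and their averages over the tori, and positivity is preserved. Now glue back tubes around $K$ and $K_0$. Extend $Y$ by the fields $Z$ with rotation numbers $\rho_K$ and $\rho_{K_0}$. We obtain model forms $\eta$ for $(K,\rho_K)$ and $\eta_0'$ for $(K_0,\rho_{K_0})$. Each equals $\lk(K,K_0)\,dz$ on the tube of the other, and
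$$\eta(Y)>0,\qquad(B\eta_0'-\eta)(Y)>0$$
on all of $M$. After a diffeomorphism we may assume that $\eta_0'=\eta_0$.

For $s\in[0,1]$ put
$$\zeta_s=2Bs^2\,\eta_0+(1-s)^2(1+3s)\,\eta .$$
Then
$$\dot\zeta_s=4s\,(B\eta_0-\eta)+(1-3s)^2\,\eta$$
is positive on $Y$, with $\dot\zeta_0=\eta$ and $\dot\zeta_1=4B\eta_0$. Sullivan's observation applies to each $\dot\zeta_s$. By convexity and a partition of unity in $s$, there is a smooth path $b_s$ from $\beta$ to $\beta_0$ with $\dot\zeta_s\wedge db_s>0$.

Put $\lambda_s=\zeta_s+\varepsilon b_s$. For small $\varepsilon$ we have $\dot\lambda_s\wedge db_s>0$ and $\dot\lambda_s(Y)>0$. By~\eqref{e:three}, the second inequality gives $\dot\lambda_s\wedge d\zeta_s\ge0$. Hence $\dot\lambda_s\wedge d\lambda_s>0$. Together with~\eqref{e:four}, this yields
$$\eta+\varepsilon\beta\prec2B\eta_0+\varepsilon\beta_0\prec2B\lambda_* .\qedhere$$
\end{proof}

Lemmas~\ref{l:ech}, \ref{l:bottom} and~\ref{l:middle} give $R\le4Bc_*=A_1|K|$, where $A_1$ does not depend on $K$. Put $A=\max(A_1/c,|K_0|)$ and suppose that $|K|>A$. Then $\rho_K>A_1|K|$ by~\eqref{e:two}. So $\Phi_K$ has a closed orbit $\gamma$ with $u_K(\gamma)\le A_1|K|$.

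By Lemma~\ref{l:persist}, $\gamma$ is isotopic in $N_K$ to a closed orbit $\gamma'$ of $X$. Closed orbits of $X$ in $\partial N_K$ have $u_K\ge\rho_K$, so $\gamma'$ is interior. By~\eqref{e:two}, $|\gamma'|\le A$. Finally, if $\gamma$ lies in $\partial N_K$, it winds once along $K$ and is isotopic to $K$ in $M$.
\end{proof}

\begin{theorem}\label{t:main}
Let $X$ be a right-handed field with a closed orbit on a homology sphere $M$. At least one of the following holds.
\begin{enumerate}
\item[(a)] $M$ is Seifert fibred over an orientable base.
\item[(b)] $M$ contains an incompressible torus whose two sides are fibred over the circle.
\item[(c)] $M$ carries a transitive pseudo-Anosov flow, every finite family of closed orbits of which is isotopic, as an oriented link, to a family of closed orbits of $X$. In particular these orbits are pairwise positively linked.
\end{enumerate}
\end{theorem}

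\begin{proof}
Suppose that none of the three holds. The dual graph of the JSJ decomposition of a knot exterior in $M$ is a tree. Since (b) fails, Lemma~\ref{l:companion} gives every closed orbit $K$ a \emph{companion} $\bar K$: a closed orbit whose exterior is isotopic to a JSJ piece of $N_K$. We take $\bar K=K$ if the decomposition is trivial.

Suppose that $N_{\bar K}$ is Seifert fibred. Since (a) fails, it has at least two exceptional fibres and the meridian is a fibre. Then $M$ is a connected sum of lens spaces, and an exceptional fibre lies in one summand and has reducible exterior. By Lemma~\ref{l:persist} this fibre is isotopic to a closed orbit, which is impossible. So every companion is a hyperbolic knot. Since (c) fails, Lemma~\ref{l:link} shows that it has exactly one prong.

For a companion $K$ and a knot type $\mathfrak t$, let $n_{\mathfrak t}(K)$ be the number of interior closed orbits of $\Phi_K$ of type $\mathfrak t$. It depends only on $\mathfrak t$ and on the type of $K$.

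This number is finite. Let $\gamma$ be a closed orbit of $X$ of type $\mathfrak t$. Its exterior contains an essential orbit, whose linking number with $\gamma$ can be chosen, up to sign, in terms of $\mathfrak t$ alone. This orbit is realised by $X$. As periods are bounded below, \eqref{e:two} bounds $|\gamma|$, and then $\lk(\gamma,K)$. By Lemma~\ref{l:link}, the orbits counted by $n_{\mathfrak t}(K)$ therefore have bounded $u_K$, and $\Phi_K$ has finitely many such orbits.

\begin{lemma}\label{l:count}
Let $K$ be a companion. Let $K'$ be an interior closed orbit of $\Phi_K$, realised as a closed orbit of $X$, and let $J$ be a companion of $K'$. Then $n_{\mathfrak t}(J)\le n_{\mathfrak t}(K)$ for every $\mathfrak t$, with strict inequality if $K'$ has type $\mathfrak t$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{l:link}, the flow $\Phi_K$ blown up along $K'$ is transverse to a fibration of $N_{K\cup K'}$ of class $u_{K'}$, with pseudo-Anosov return map. The fibres meet $\partial N_K$ in meridians. Collapsing these meridians gives a continuous flow $\Psi$ on $N_{K'}$, transverse to a fibration. Its interior closed orbits are $K$ and the interior closed orbits of $\Phi_K$ other than $K'$. Since $K$ has one prong, it has index $0$ for $\Psi$.

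The interior closed orbits of $\Phi_J$ are essential orbits of an adapted flow on $N_{K'}$. By Lemma~\ref{l:persist}, they are isotopic to distinct interior closed orbits of $\Psi$ of non-zero index. None of these is $K$. So they inject, with their knot types, into the interior closed orbits of $\Phi_K$ other than $K'$.
\end{proof}

Start from a companion $K_1$. Given $K_i$, choose an interior closed orbit $K_i'$ of $\Phi_{K_i}$, and let $K_{i+1}$ be a companion of $K_i'$. By Proposition~\ref{p:short} and Lemma~\ref{l:finite}, we can arrange that, for each $i$, the type of $K_i$ or of $K_i'$ lies in a fixed finite set. A knot exterior has finitely many JSJ pieces, so $K_i$ and $K_j$ have the same type for some $i<j$. If $\mathfrak t$ is the type of $K_i'$, then
$$n_{\mathfrak t}(K_i)>n_{\mathfrak t}(K_{i+1})\ge\dots\ge n_{\mathfrak t}(K_j)=n_{\mathfrak t}(K_i),$$
a contradiction.
\end{proof}

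\begin{corollary}\label{c:weeks}
A homology sphere with a right-handed or a left-handed field is irreducible. If it is hyperbolic, it carries a pseudo-Anosov flow. The Weeks manifold, and infinitely many other hyperbolic rational homology spheres, carry no field of either kind.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:closing} and Theorem~\ref{t:main}. In each of the three cases $M$ is irreducible; for (c), see~\cite{GO}. Only (c) is possible when $M$ is hyperbolic. The Weeks manifold has no pseudo-Anosov flow~\cite{CD}. Fenley~\cite{Fe} gives infinitely many closed orientable hyperbolic manifolds without essential laminations. These have no pseudo-Anosov flow, and have $b_1=0$ since they are not Haken.
\end{proof}

\begin{example}
Hyperbolic homology spheres with right-handed fields do exist. Let $J\subset S^3$ be a fibred hyperbolic knot. Choose a field that is linear on a tube around $J$ and positively transverse to the fibres outside. Perform $-1/n$ surgery in a smaller tube, and extend the field linearly. For invariant measures of the exterior, the linking form becomes $\Lk(\mu,\nu)+n\,u_J(\mu)u_J(\nu)$, which is positive for large $n$. Measures in the new tube link like those on parallel tori just outside it. So the field is right-handed for large $n$.
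\end{example}

\section{Homology spheres with incompressible surfaces}

The manifolds of Corollary~\ref{c:weeks} are excluded because they have no pseudo-Anosov flow at all. To reach integral homology spheres, we use the linking condition in Theorem~\ref{t:main}(c).

\begin{theorem}\label{t:surfaces}
Let $M$ be a hyperbolic homology sphere containing disjoint closed orientable embedded quasi-Fuchsian surfaces $S_1$ and $S_2$. Assume that no non-trivial element of $\pi_1M$ is conjugate into both $\pi_1S_1$ and $\pi_1S_2$. Assume also that every closed curve in $S_1$ has linking number zero with every closed curve in $S_2$. Then $M$ carries no right-handed and no left-handed field.
\end{theorem}

\begin{proof}
Otherwise $M$ has a transitive pseudo-Anosov flow $\Phi$ whose closed orbits have pairwise non-zero linking numbers. After an orbit equivalence, we may take $\Phi$ to be a smooth pseudo-Anosov flow~\cite{Sh,AT}. Let $\mathcal F$ be its weak stable foliation.

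We use the standard geometry of the leaves of the lifted foliation $\widetilde{\mathcal F}$, which comes from the exponential contraction (see~\cite{Ca}). With their path metrics, the leaves are uniformly Gromov hyperbolic and uniformly contractible. The orbits in a leaf are quasi-geodesics and are forward asymptotic to each other. Every ideal point of the leaf, other than their common endpoint, is the backward endpoint of an orbit.

Choose disjoint open tubular neighbourhoods $U_1,U_2$ of $S_1,S_2$. In the next two lemmas we drop the index.

\begin{lemma}\label{l:ray}
Some leaf of $\mathcal F$ contains a ray that is relatively compact in $U$, and whose lift is a quasi-geodesic of $\widetilde M$ at bounded distance from a lift of $S$.
\end{lemma}

\begin{proof}
Split $\mathcal F$ along its singular leaves, or along one periodic leaf if there is none. This gives a nowhere dense essential lamination $\mathcal L$~\cite{GO}, whose complementary regions have cyclic fundamental group. The map that collapses $\mathcal L$ back onto $\mathcal F$ can be taken arbitrarily close to the identity. After a small isotopy, $S$ is transverse to $\mathcal L$. Since $S$ is quasi-Fuchsian, it suffices to find a leaf of $\mathcal L\cap S$ whose lift is a quasi-geodesic of $\widetilde S$.

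Call a leaf of $\mathcal L\cap S$ \emph{trivial} if it is a circle that is contractible in $S$. Such a circle is contractible in its leaf of $\mathcal L$, so it has trivial holonomy. The trivial leaves therefore form an open subset of $\mathcal L\cap S$. If all leaves were trivial, finitely many disjoint discs would cover $\mathcal L\cap S$. Then $\pi_1S$ would be carried by a complementary region, which is impossible. So there is a minimal set $\mathcal Z$ of non-trivial leaves. If $\mathcal Z$ is a circle, we are done.

Otherwise, choose a leaf of $\mathcal Z$ that is accumulated from both sides. It crosses a very short transversal twice in the same direction. The usual closing construction gives a simple closed transversal $\kappa\subset S$ that meets $\mathcal Z$. It enters the complementary regions of $\mathcal L$ only in their thin product parts, which it crosses from one side to the other. So $\kappa$ is efficient in the sense of~\cite{GO}, and each of its lifts meets each leaf of $\widetilde{\mathcal L}$ at most once.

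By minimality, a leaf of $\mathcal Z$ meets $\kappa$ at bounded intervals. Its lift thus crosses distinct lifts of $\kappa$ at a linear rate, and never crosses one twice. It follows that $\kappa$ is essential. Its lifts are then separating lines of $\widetilde S$, at a definite distance from each other. Hence the lifted leaf is a quasi-geodesic.
\end{proof}

\begin{lemma}\label{l:shadow}
There are a compact $\Phi$-invariant set $\Lambda$, and a compact set $E$ contained in the stable leaves of $\Lambda$, with the following properties.
\begin{enumerate}
\item[(i)] Every lift of an orbit of $\Lambda$ stays at bounded distance from a lift of $S$.
\item[(ii)] Every neighbourhood $O$ of $E$ contains a closed curve of $U$ that is homotopic in $O$ to a non-zero multiple of a closed orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
The lifted ray $P$ of Lemma~\ref{l:ray} is also a quasi-geodesic of its leaf. So it stays at bounded leafwise distance from a forward or backward half-orbit $Q$. Let $\Lambda$ be the limit set of $Q$ in $M$. Since the lifts of $S$ are locally finite, (i) holds.

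Choose points $p_n\in P$ and $q_n\in Q$ that go to infinity by bounded steps, and join $p_n$ to $q_n$ by a leafwise path $a_n$ of bounded length. The quadrilateral formed by $P$, $Q$, $a_n$ and $a_{n+1}$ bounds a disc in the leaf. These discs have leafwise diameter at most some constant $R'$. Let $E$ be the set of points that are joined to $\Lambda$ by a leafwise path of length at most $R'$. It is compact. The projections of the discs accumulate only on $E$, so all but finitely many lie in $O$.

Fix a Markov partition for $\Phi$. By compactness there are large $m<n$ such that $a_m$ and $a_n$ are as close as we like in $M$, and such that the itineraries of $q_m$ and $q_n$ agree for as long as we like in both directions. The segment of $Q$ from $q_m$ to $q_n$ is then closely shadowed by a closed orbit, possibly multiply covered. Close up the segment of $P$ from $p_m$ to $p_n$ by a short arc. The resulting curve lies in $U$. The discs, and the thin strip between $a_m$ and $a_n$, give the homotopy in $O$.
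\end{proof}

We claim that the sets $E_1$ and $E_2$ are disjoint. If not, some leaf of $\widetilde{\mathcal F}$ contains lifts of orbits of both $\Lambda_1$ and $\Lambda_2$. These are forward asymptotic. So a half-orbit, which is unbounded in $\widetilde M$, stays at bounded distance from lifts $\widetilde S_1$ and $\widetilde S_2$. Translate points of this half-orbit into a compact fundamental domain. Only finitely many translates of the pair $(\widetilde S_1,\widetilde S_2)$ occur, so some non-trivial deck transformation preserves both lifts. This contradicts the first assumption.

Apply Lemma~\ref{l:shadow}(ii) to disjoint neighbourhoods of $E_1$ and $E_2$. We get closed curves in $U_1$ and in $U_2$ whose linking number is a non-zero multiple of that of two distinct closed orbits of $\Phi$. This contradicts the second assumption.
\end{proof}

\begin{corollary}\label{c:integral}
Infinitely many hyperbolic integral homology spheres carry no right-handed and no left-handed field.
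\end{corollary}

\begin{proof}
Take genus two handlebodies $H_1,H_2$ in disjoint balls of $S^3$. Let $S_i=\partial H_i$, and let $H_0$ be the closure of the complement of $H_1\cup H_2$. By a theorem of Myers~\cite{My}, each $H_j$ contains a null-homotopic knot $k_j$ whose exterior in $H_j$ is irreducible, boundary-irreducible, atoroidal and anannular. Let $M_n$ be obtained by $1/n$ surgery on the three knots.

Each $k_j$ bounds a surface inside $H_j$. It therefore has linking number zero with the other two knots and with every curve in $S_1\cup S_2$. So $M_n$ is an integral homology sphere, and curves in $S_1$ still have linking number zero with curves in $S_2$.

For large $n$, Thurston's hyperbolisation and Dehn filling theorems make the three surgered pieces hyperbolic with geodesic boundary. They are then acylindrical, with incompressible boundary. It follows that $M_n$ is hyperbolic, and that no non-trivial element is conjugate into both $\pi_1S_1$ and $\pi_1S_2$. Neither surface is a fibre or bounds an interval bundle, so both are quasi-Fuchsian~\cite{Bon}. Thus Theorem~\ref{t:surfaces} applies. The cores of the surgeries are geodesics whose lengths tend to $0$, so there are infinitely many distinct $M_n$.
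\end{proof}

\noindent\textbf{Problem.} The unit tangent bundle of a hyperbolic sphere with three cone points carries both a right-handed and a left-handed field~\cite{De2}. Can a hyperbolic homology sphere carry both?

\end{document}
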